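\documentclass[11pt]{article}
\usepackage{amssymb}\usepackage{amsmath}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\la}{\lambda}
\newcommand{\proof}{{\em Proof.\ }}
\def\qed{\hfill $\square$}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcounter{num}
\newcommand{\rem}{\stepcounter{num}{\em Remark~\thenum.}\ }
\begin{document}
Claude. Autonomous unpublished manuscript \\
\vspace*{3mm}
\begin{center}
{\large\bf On the classification of regular $U_q(sl_2)$--invariant $R$--matrices}
\end{center}
\vspace{1mm}
\begin{abstract}
Bytsko classified the regular $U_q(sl_2)$--invariant R--matrices of spin
$s\leq\frac32$ and showed that three known types of $sl_2$--invariant
R--matrices cannot be $q$--deformed. An elementary proof of these results
is given for every $q$ that is not a root of unity. It uses a few matrix
elements of the Yang--Baxter equation and needs no 6--$j$ symbols. The same
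argument determines, for arbitrary spin, all R--matrices whose two highest
spectral coefficients are different. For each spin, the classification is
completed for all but finitely many generic~$q$.
\end{abstract}

\section{Preliminaries}

Throughout, $q$ is {\em generic}: it is a nonzero complex number and not a
root of unity. We fix a value of $\log q$ and write
$[t]=(q^t-q^{-t})/(q-q^{-1})$ and $\{t\}=q^t+q^{-t}$. Our conventions for
$U_q(sl_2)$ are
\begin{gather*}
 [S^+,S^-]=[2S^z]\,,\qquad [S^z,S^\pm]=\pm S^\pm\,,\\
 \Delta S^\pm=S^\pm\otimes q^{-S^z}+q^{S^z}\otimes S^\pm\,,\qquad
 \Delta S^z=S^z\otimes 1+1\otimes S^z\,.
\end{gather*}
The irreducible module $V_s$ of spin $s$ satisfies
$V_s^{\otimes2}=\bigoplus_{j=0}^{2s}V_j$, see~\cite{Ro}. On this space,
$P^j$ is the projector onto $V_j$, $\EE$ is the identity, and $\PP$
exchanges the two factors.

By an {\em R--matrix} of spin $s$ we mean a nonconstant function, analytic
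near $\la=0$, of the form
\begin{equation}\label{spec}
 R(\la)=\sum_{j=0}^{2s}r_j(\la)P^j\,,\qquad r_j(0)=1\,,\quad
 r_j(\la)\,r_j(-\la)=1\,,\quad r_{2s}(\la)=1\,,
\end{equation}
which solves the Yang--Baxter (YB) equation
\begin{equation}\label{YB}
 R_{12}(\la)\,R_{23}(\nu)\,R_{12}(\mu)=
 R_{23}(\mu)\,R_{12}(\nu)\,R_{23}(\la)\,,\qquad \nu=\la+\mu\,.
\end{equation}
The three conditions on $r_j$ are regularity, unitarity, and normalization.
The R--matrices $R(\la)$ and $R(\gamma\la)$, $\gamma\neq0$, are called
{\em equivalent}.

The following functions are known to be R--matrices, by \cite{Jim},
\cite{Ba}, and \cite{IK,Jo}, respectively:
\begin{align}
\label{J}
 R(\la)&=P^{2s}+\sum_{j=0}^{2s-1}\Bigl(\prod_{k=j+1}^{2s}
   \frac{[k+\la]}{[k-\la]}\Bigr)P^j\,,\\
\label{TL}
 R(\la)&=\EE+(b^2+1)\,\frac{1-e^\la}{e^\la-b^2}\,P^0\,,\qquad
   b+b^{-1}=[2s+1]\,,\quad s\geq1\,,\\
\label{IK}
 R(\la)&=P^2+\frac{[2+\la]}{[2-\la]}\,P^1+
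   \frac{\{3+\la\}}{\{3-\la\}}\,P^0\,,\qquad s=1\,.
\end{align}

\rem For some generic $q$ one has $[2s+1]=\pm2$, that is, $b^2=1$. Then
(\ref{TL}) stands for its rescaled limit $\EE+\frac{2\la}{1-\la}P^0$.

At $q=1$ one also has Yang's solution $(1-\la)^{-1}(\EE-\la\PP)$
\cite{Ya}, the Zamolodchikovs' solution \cite{ZZ}, which differs from
Yang's only in $r_0$, and Kennedy's solution of spin 3 \cite{Ke}, which
differs from Yang's only in $r_3$ and $r_0$. Thus, for $s\geq\frac32$, all
three satisfy
\begin{equation}\label{cl}
 r_{2s-1}(\la)=\frac{1+\la}{1-\la}\,,\qquad r_{2s-2}(\la)=1\,.
\end{equation}

Our purpose is to give a simple proof of the main result of Bytsko's paper
\cite{B1} (Propositions 1 and 5--7 and the final Remark there). It has three
parts.
\begin{itemize}
\item[(A)] Up to equivalence, (\ref{J})--(\ref{IK}) are the only
 R--matrices of spin $s\leq\frac32$.
\item[(B)] If $s\geq2$ and $r_{2s-1}$ is as in (\ref{J}), then $r_{2s-2}$
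 is as in (\ref{J}).
\item[(C)] For $s\geq\frac32$, the solutions of Yang, the Zamolodchikovs,
 and Kennedy are not $q\to1$ limits of R--matrices.
\end{itemize}
The proof in \cite{B1} restricts (\ref{YB}) to spaces of highest weight
vectors. It requires explicit matrices of 6--$j$ symbols of size up to
$4\times4$, the common roots of several systems of quadratic equations,
and a second order expansion about $q=1$. That method was later applied to
the case $q=1$ in \cite{B2} and to constant solutions in~\cite{B3}.

We work instead with the amplitudes for exchanging a weight vector with
the highest weight vector. One matrix element of (\ref{YB}) shows that
they are products of fractional linear functions of $q^{2\la}$. Unitarity
then fixes the product of the poles of each $r_j$, and what remains is to
compare powers of~$q$. This finds all R--matrices with
$r_{2s-1}\not\equiv1$, for all spins at once (Proposition~\ref{main}), and
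gives (B) and (C). A short treatment of the case $r_{2s-1}\equiv1$
completes (A). Appendix~A, which is not needed for (A)--(C), extends the
classification to higher spins. No result of \cite{B1,B2,B3} is used.

\section{Matrix elements of the Yang--Baxter equation}

\subsection{Invariant operators}

Put
\[
 N=2s\,,\qquad p=q^N\,,\qquad f_n=[n][N-n+1]\,.
\]
Let $|n\rangle$, $0\leq n\leq N$, be a basis of $V_s$ with
$S^z|n\rangle=(s-n)|n\rangle$, and let $\langle n|$ be the dual basis. The
span of the vectors $|i,j\rangle=|i\rangle\otimes|j\rangle$ with $i+j=n$
will be called {\em level}~$n$. For an invariant operator
$X=\sum_n x_nP^{N-n}$ we write
\[
 w_{ij}=\langle i,j|X|i+j,0\rangle\,,\qquad
 a_n=w_{0n}=\langle0,n|X|n,0\rangle\,,\qquad
 D_{ij}=\langle i,j|X|i,j\rangle\,.
\]
The numbers $a_n$ and $D_{ij}$ do not depend on the normalization of the
basis.

We need two standard symmetries. The operator $X$ is a polynomial in
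$\Delta C$, where $C=S^-S^++[S^z][S^z+1]$ is the Casimir element. In the
usual basis, where $S^\pm$ have entries $\sqrt{f_n}$, the matrix $\Delta C$
is symmetric and commutes with $|i,j\rangle\mapsto|N-j,N-i\rangle$. Hence
$X$ is symmetric and
\begin{equation}\label{refl}
 D_{ij}=D_{N-j,N-i}\,.
\end{equation}
Further, conjugation by $\PP$ replaces $q$ with $q^{-1}$ in $\Delta$ and
takes R--matrices to R--matrices. It preserves $x_n$, and it preserves
$a_n$ because $X$ is symmetric. We call this {\em duality}:
\begin{equation}\label{dual}
 q\to q^{-1}\,,\qquad x_n\to x_n\,,\qquad a_n\to a_n\,,\qquad
 D_{ij}\to D_{ji}\,.
\end{equation}

Now let $E=q^{S^z}S^+$ and $F=S^-q^{-S^z}$, so that
\[
 \Delta E=E\otimes1+q^{2S^z}\otimes E\,,\qquad
 \Delta F=F\otimes q^{-2S^z}+1\otimes F\,.
\]
From here on the basis is normalized by $E|n\rangle=|n-1\rangle$. Then
$F|n-1\rangle=f_n|n\rangle$.

\begin{lem}\label{inv}
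i) For $i+j\leq N$, the entry $w_{ij}$ is obtained by substituting
$t^k\mapsto a_k$ in the polynomial
\begin{equation}\label{w}
 t^j\prod_{l=0}^{i-1}\bigl(1-q^{N-2l}\,t\bigr)\,.
\end{equation}
ii) On level $n\leq N$, the projector $P^{N-n}$ has rank one. Its diagonal
entries $\pi_{ij}$ are nonzero, and
\begin{equation}\label{pi}
 \pi_{i+1,j}\big/\pi_{i,j+1}=q^{2(N-n+1)}f_{j+1}/f_{i+1}\,,\qquad
 i+j=n-1\,.
\end{equation}
iii) There are linear forms $\ell_n$, independent of $X$, such that
$x_n=\ell_n(a_0,\ldots,a_n)$. They are the same for $q$ and $q^{-1}$, and
\begin{equation}\label{d}
 \ell_n(1,p^{\pm1},\ldots,p^{\pm n})=d_n^{\pm1}\,,\qquad
 d_n=\prod_{k=1}^n\bigl(-q^{2(N-k+1)}\bigr)\,.
\end{equation}
\end{lem}

\proof i) The matrix element of $[\Delta E,X]=0$ between $\langle i,j|$
and $|i+j+1,0\rangle$ is $w_{i+1,j}=w_{ij}-q^{N-2i}w_{i,j+1}$. Use
induction on~$i$.

ii) Level $n$ is the direct sum of the image of level $n-1$ under
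$\Delta F$ and the line of a highest weight vector $\psi\in V_{N-n}$. So
$P^{N-n}$ acts on it as $v\mapsto\phi(v)\psi$, where the functional $\phi$
vanishes on that image. The equations $\Delta E\,\psi=0$ and
$\phi\,\Delta F=0$ read
\begin{equation}\label{phi}
 \psi_{i+1,j}=-q^{N-2i}\,\psi_{i,j+1}\,,\qquad
 \phi_{i+1,j}=-q^{N-2j}\,\frac{f_{j+1}}{f_{i+1}}\,\phi_{i,j+1}\,.
\end{equation}
Since $\pi_{ij}=\psi_{ij}\phi_{ij}$, the claim follows.

iii) Applying $\phi X=x_n\phi$ to $|n,0\rangle$ gives
$x_n\phi_{n0}=\sum_{i+j=n}\phi_{ij}w_{ij}$. Together with i), this
defines~$\ell_n$. If $a_k=p^{-k}$, then $w_{ij}$ is the value of (\ref{w})
at $t=p^{-1}$, which is zero for $i>0$. So $\ell_n$ takes the value
$p^{-n}\phi_{0n}/\phi_{n0}$, and this equals $d_n^{-1}$ by~(\ref{phi}).
The $a_n$ determine $X$, so by a dimension count they can take arbitrary
values. Duality therefore shows that $\ell_n$ is the same for $q$ and
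$q^{-1}$, which gives the other sign in~(\ref{d}). \qed

\subsection{Necessary conditions}

Let $X=R(\la)$ be an R--matrix, so that $x_n=r_{2s-n}$ and $a_0=1$. Take
the matrix element of (\ref{YB}) between $\langle0,n,k|$ and
$|n+k,0,0\rangle$, where $n+k\leq N$. Since $R$ fixes $|0,0\rangle$, we get
\begin{equation}\label{M}
 \sum_{i+j=n}\langle0,n|R(\la)|i,j\rangle\;w_{jk}(\nu)\;w_{i,j+k}(\mu)
 =w_{nk}(\mu)\;a_{n+k}(\nu)\,.
\end{equation}

\rem Kennedy \cite{Ke} took these matrix elements in Reshetikhin's cubic
condition on $R'(0)$, which was then solved by computer for $q=1$ and
bounded spin \cite{Ke,BY}. Identities of the type (\ref{M}) also appear in
the algebraic Bethe ansatz, see, e.g.,~\cite{MM}. The numbers $d_n^{\pm1}$
are the normalized eigenvalues of the standard constant
R--matrices~\cite{KR}.

Put $u_k^\pm=a_{k-1}-p^{\pm1}a_k$. By (\ref{w}) we have
$w_{1,k-1}=u_k^+$. In particular, $D_{10}=u_1^+$, and $D_{01}=u_1^-$ by
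duality. The trace of $R$ on level 1 gives $x_1=1-(p+p^{-1})a_1$. For the
rest of this section we assume that $x_1\not\equiv1$, that is,
$a_1\not\equiv0$.

\begin{lem}\label{prod}
After a rescaling of $\la$, there are constants $c_1=1$ and
$c_2,\ldots,c_N\in{\mathbb C}\cup\{\infty\}$ such that
\begin{equation}\label{a}
 a_n=\rho(c_1z)\cdots\rho(c_nz)\,,\qquad
 \rho(z)=\frac{1-z}{p-p^{-1}z}\,,\qquad z=q^{2\la}\,.
\end{equation}
Here $\rho(0)=p^{-1}$ and $\rho(\infty)=p$.
\end{lem}

\proof For $n=1$, and with $k-1$ in place of $k$, eq.~(\ref{M}) is
\[
 a_1(\la)\,a_{k-1}(\nu)\,u_k^+(\mu)+u_1^-(\la)\,u_k^+(\nu)\,a_k(\mu)
 =u_k^+(\mu)\,a_k(\nu)\,.
\]
Multiply by $p-p^{-1}$ and substitute
$(p-p^{-1})a_{k-1}=pu_k^--p^{-1}u_k^+$ and $(p-p^{-1})a_k=u_k^--u_k^+$.
The result is
\begin{equation}\label{u}
 u_1^-(\la)\,u_k^-(\mu)\,u_k^+(\la+\mu)=
 u_1^+(\la)\,u_k^+(\mu)\,u_k^-(\la+\mu)\,.
\end{equation}
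For $k=1$ this says that $u_1^+/u_1^-$ is an exponential function. It is
not constant because $a_1\not\equiv0$, and we rescale $\la$ to make it
equal to~$z$. Suppose that $a_{k-1}\not\equiv0$, and fix $\mu$ with
$a_{k-1}(\mu)\neq0$. Then $u_k^\pm(\mu)$ are not both zero, and (\ref{u})
gives $u_k^+/u_k^-=c_kz$ with $c_k\in{\mathbb C}\cup\{\infty\}$. This means
$a_k=\rho(c_kz)\,a_{k-1}$. In particular $a_k\not\equiv0$, and the
induction continues. \qed\\[-0.5mm]

Thus $x_n=\ell_n(a_0,\ldots,a_n)$ is a rational function of~$z$. Its poles
are among the points $p^2/c_k$ with $k\leq n$ and $c_k\neq0,\infty$. Poles
are always listed with multiplicity.

\begin{lem}\label{poles}
Suppose that $0$ and $\infty$ do not both occur among $c_1,\ldots,c_n$.
Then, with $\zeta$ running over the poles of~$x_n$,
\begin{equation}\label{x}
 x_n=\prod_\zeta\frac{\zeta z-1}{\zeta-z}\,,\qquad\qquad
 \prod_\zeta(-\zeta)=d_n\,.
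\end{equation}
\end{lem}

\proof If no $c_k$ is $\infty$, then $a_k=p^{-k}$ at $z=0$, so
$x_n=d_n^{-1}$ there by~(\ref{d}). If no $c_k$ is $0$, then likewise
$x_n=d_n$ at $z=\infty$. By unitarity, $z\to1/z$ takes $x_n$ to $1/x_n$.
So each of these two equalities implies the other, and the zeros of $x_n$
are the inverses of its poles. Since $x_n=1$ at $z=1$, the first formula
follows. Setting $z=0$ in it gives the second. \qed

\begin{lem}\label{step}
If $1\leq k\leq N-2$ and $c_{k+1}\neq0,\infty$, then $c_{k+2}/c_{k+1}$
equals $c_2$ or~$p^2$.
\end{lem}

\proof Take $n=2$ in (\ref{M}) and divide by $a_k(\mu)a_k(\nu)$. This is
an identity between rational functions of $z$ and $y=q^{2\mu}$. Put
$y=1/c_{k+1}$. Then $\rho(c_{k+1}y)=0$, and $\rho(c_{k+2}y)$ is finite
unless $c_{k+2}/c_{k+1}=p^2$. Outside that case, $a_{k+1}(\mu)/a_k(\mu)$
and $a_{k+2}(\mu)/a_k(\mu)$ both vanish, so by (\ref{w}) the ratio
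$w_{i,j+k}(\mu)/a_k(\mu)$ becomes $\delta_{j0}$. The identity reduces to
$a_2(\la)=a_{k+2}(\nu)/a_k(\nu)$, that is,
\[
 \rho(z)\,\rho(c_2z)=\rho(z)\,\rho(c_{k+2}z/c_{k+1})\,.
\]
As $\rho$ is injective, $c_{k+2}/c_{k+1}=c_2$. \qed

\section{Analysis of the spectral decomposition}

\subsection{The case $r_{2s-1}\not\equiv1$}

\begin{prop}\label{main}
Let $R(\la)$ be an R--matrix of any spin $s$ with $r_{2s-1}\not\equiv1$.
Then either it is equivalent to (\ref{J}), or $s=1$ and it is equivalent
to~(\ref{IK}).
\end{prop}

\proof A pole $\zeta=q^{2k}$ contributes the factor $[k+\la]/[k-\la]$ to
(\ref{x}), and a pole $\zeta=-q^{2k}$ contributes $\{k+\la\}/\{k-\la\}$.
So it is enough to find the poles. By Lemma~\ref{poles}, $x_1$ has the
single pole $p^2=q^{2N}$. This settles the case $N=1$.

Let $N\geq2$. The poles of $x_2$ are among $p^2$ and $p^2/c_2$. The number
$d_2=q^{4N-2}$ is neither $1$ nor $-p^2$. Hence, by Lemma~\ref{poles},
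$c_2\neq0,\infty$ and $d_2$ equals $p^4/c_2$ or $-p^2/c_2$. That is,
\[
 c_2=q^2\qquad\text{or}\qquad c_2=-q^{2-2N}\,.
\]

Put $\zeta_k=p^2c_2^{1-k}$. Let $3\leq n\leq N$, and suppose that
$c_k=c_2^{k-1}$ for all $k<n$; this is true for $n=3$. Lemma~\ref{step}
leaves two possibilities, and Lemma~\ref{poles} applies to both.
\begin{itemize}
\item[(a)] $c_n=c_2^{n-1}$. The poles of $x_n$ are among
 $\zeta_1,\ldots,\zeta_n$.
\item[(b)] $c_n=p^2c_{n-1}$. In (\ref{a}), the pole of $\rho(c_nz)$ is
 cancelled by the zero of $\rho(c_{n-1}z)$. The poles of $x_n$ are among
 $\zeta_1,\ldots,\zeta_{n-1}$.
\end{itemize}

Let $c_2=q^2$. Then $\zeta_k=q^{2(N-k+1)}$ and
$d_n=\prod_{k=1}^n(-\zeta_k)$. All the exponents are positive and $q$ is
not a root of unity, so no factor can be left out of this product. Hence
(a) holds and the poles of $x_n$ are exactly $\zeta_1,\ldots,\zeta_n$.
Induction on $n$ gives~(\ref{J}).

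Let $c_2=-q^{2-2N}$. Then $x_2$ has the single pole $-q^{4N-2}$, and for
$N=2$ we obtain~(\ref{IK}). For $N\geq3$, the poles of $x_3$ are among
$q^{2N}$, $-q^{4N-2}$, $q^{6N-4}$, while $d_3=-q^{6N-6}$. So some of the
numbers $2N$, $4N-2$, $6N-4$ must add up to $6N-6$. This is impossible:
$0<2N<4N-2<6N-6<6N-4$, and any two of them add up to at least $6N-2$.
\qed\\[-0.5mm]

Statement (B) is a special case, since $r_{2s-1}$ fixes the scale
of~$\la$. The next proposition contains~(C).

\begin{prop}\label{nolim}
For $s\geq\frac32$, a function satisfying (\ref{cl}) is not a pointwise
limit of R--matrices as $q\to1$ through generic values.
\end{prop}

\proof The approximating R--matrices would eventually have
$x_1\not\equiv1$, so they would be equivalent to~(\ref{J}). The identity
$[2N][N-1\pm\la]=[2N-1][N\pm\la]-[N\mp\la]$ shows that, whatever the scale
of $\la$, they satisfy
\[
 x_2\,\bigl([2N-1]-x_1\bigr)=x_1\,\bigl([2N-1]\,x_1-1\bigr)\,.
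\]
In the limit we have $x_2=1$, and hence $x_1^2=1$. This
contradicts~(\ref{cl}). \qed

\subsection{The case $r_{2s-1}\equiv1$}

Let $m$ be the least index with $x_m\not\equiv1$, so that $2\leq m\leq N$,
and put $g=x_m-1$. In this subsection $a_n$ and $D_{ij}$ refer to
$X=R(\la)-\EE$. This operator vanishes on the levels below $m$. Hence
$a_0=\ldots=a_{m-1}=0$, and $a_m\not\equiv0$ by Lemma~\ref{inv}\,iii). The
diagonal entries of $P^{N-m}$ are denoted by~$\pi_{ij}$.

\begin{prop}\label{deg}
If $m=N$, then $R(\la)$ is equivalent to~(\ref{TL}). For $s\leq\frac32$,
no other value of $m$ occurs.
\end{prop}

\proof Consider a level $n$ on which $P^{N-m}$ has rank one and
$R=\EE+gP^{N-m}$; level $m$ is an example. Let $i+j=n$, $j<m$, and
$\pi_{ij}\neq0$. Both $|i,j,0\rangle$ and $\langle i,j,0|$ are fixed by
$R_{23}$, so the matrix element of (\ref{YB}) between them is
\[
 \sum_{k+l=n}\langle i,j|R(\la)|k,l\rangle\,\bigl(1+D_{l0}(\nu)\bigr)\,
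 \langle k,l|R(\mu)|i,j\rangle=\langle i,j|R(\nu)|i,j\rangle\,.
\]
Here $D_{l0}=0$ for $l<m$. For $l\geq m$, the product of the two outer
factors is $g(\la)g(\mu)\pi_{ij}\pi_{kl}$, because the rank is one.
Subtracting 1 and dividing by $\pi_{ij}\,g(\la)g(\mu)$, we get
\begin{equation}\label{g}
 \frac{g(\nu)-g(\la)-g(\mu)}{g(\la)\,g(\mu)}
 =1+\sum_{k+l=n,\ l\geq m}\pi_{kl}\,D_{l0}(\nu)\,.
\end{equation}

Let $m=N$, and take $(i,j)=(N,0)$. By (\ref{pi}) and $\sum\pi_{kl}=1$, we
have $\pi_{kl}=q^{k-l}/[N+1]$. So the right side of (\ref{g}) is
$1+g(\nu)/[N+1]^2$. Multiplying by $g(\la)g(\mu)$ and differentiating in
$\mu$ at $\mu=0$ gives
\[
 g'=g'(0)\,\bigl(1+g+g^2/[N+1]^2\bigr)\,,\qquad g(0)=0\,.
\]
Up to a rescaling of $\la$ this has just one nonzero solution, namely the
coefficient of $P^0$ in~(\ref{TL}).

It remains to exclude $N=3$, $m=2$. Level 4 does not meet $V_0$, and
(\ref{refl}) gives $\pi_{31}=\pi_{20}$, $\pi_{22}=\pi_{11}$,
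$\pi_{13}=\pi_{02}$. So (\ref{g}) holds both for $(i,j)=(2,0)$ and for
$(i,j)=(3,1)$. Comparing the right sides, we find
\[
 \pi_{02}\,D_{20}=\pi_{11}\,D_{20}+\pi_{02}\,D_{30}\,.
\]
By Lemma~\ref{inv}, $D_{20}=q^4a_2$, $D_{30}=q^2[3]a_2-q^3a_3$, and
$\pi_{11}/\pi_{02}=q^4[2]^2/[3]$. Therefore
\[
 a_3/a_2=q^{-1}[3]-q+q^5\,[2]^2/[3]\,.
\]
By duality, the same equality holds with $q$ replaced by $q^{-1}$.
Subtracting the two and using $[3]+1=[2]^2$, we obtain $[5]=[3]$. This
means $q^4+q^{-4}=0$, which is false for generic~$q$. \qed\\[-0.5mm]

Propositions \ref{main} and \ref{deg} together give (A). This completes
the proof of (A)--(C).

\rem For $m=N$, eq.~(\ref{g}) is the familiar equation behind Baxter's
solution~\cite{Ba}. The idea of excluding $N=3$, $m=2$ by comparing two
equations of this kind comes from \cite{B1}, where they are derived from
6--$j$ symbols. An analogue of Proposition~\ref{main} for constant
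solutions was proved in~\cite{B3}.

\subsection*{Appendix A}

\begin{prop}\label{all}
For each $s\geq2$ there is a finite set $Q_s$ of algebraic numbers such
that, for generic $q\notin Q_s$, every R--matrix of spin $s$ is equivalent
to (\ref{J}) or~(\ref{TL}).
\end{prop}

\proof By Propositions \ref{main} and \ref{deg}, we must exclude
$2\leq m<N$. As in the treatment of $q=1$ in \cite{B2}, we look at level
$m+1$. Since $a_1\equiv0$, eq.~(\ref{M}) with $n=1$, $k=m$ reads
$a_m(\nu)a_{m+1}(\mu)=a_m(\mu)a_{m+1}(\nu)$. So $a_{m+1}=\sigma a_m$ for a
constant~$\sigma$. Then $x_{m+1}=1+\kappa g$, where
\begin{equation}\label{kap}
 \ell_{m+1}(0,\ldots,0,1,\sigma)=\kappa\,\ell_m(0,\ldots,0,1)\,.
\end{equation}
Unitarity of $1+g$ and of $1+\kappa g$ forces $\kappa\in\{0,1\}$. By
Lemma~\ref{inv}\,iii) and its proof, the coefficients of $\ell_n$ belong to
${\mathbb Q}(\tau)$, where $\tau=q+q^{-1}$. The coefficient of $a_n$ is
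nonzero, because the triangular map $(a_n)\mapsto(x_n)$ is bijective. Thus
(\ref{kap}) shows that $\sigma$ is the value of one of two fixed functions
$\sigma_0,\sigma_1\in{\mathbb Q}(\tau)$.

Next take $n=m$, $k=1$ in~(\ref{M}). Each $w_{ij}$ that occurs has the form
$\omega_{ij}a_m$ with a constant $\omega_{ij}$. After division by
$a_m(\mu)a_m(\nu)$, only $R(\la)=\EE+g(\la)P^{N-m}$ is not constant, so the
coefficient of $g(\la)$ vanishes:
\[
 \sum_{i+j=m}\phi_{ij}\,\omega_{j1}\,\omega_{i,j+1}=0\,.
\]
By (\ref{w}), $\omega_{j1}=0$ for $j<m-1$, while $\omega_{m-1,1}\neq0$,
$\omega_{0,m+1}=\sigma$, and $\omega_{1m}=1-p\sigma$. Also, by (\ref{w})
and~(\ref{phi}),
\[
 \frac{\omega_{m1}}{\omega_{m-1,1}}=
 -q^{N-2m+2}\bigl(\sigma-q^{m-1-N}[m]\bigr)\,,\qquad
 \frac{\phi_{1,m-1}}{\phi_{0m}}=-q^{N-2m+2}\,\frac{f_m}{f_1}\,.
\]
Hence $f_1\sigma\bigl(\sigma-q^{m-1-N}[m]\bigr)+f_m(1-p\sigma)=0$. In terms
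of $Y=[N]\sigma$ this is
\begin{equation}\label{Y}
 Y(M-Y)=L\,,\qquad M=[m][2N-m+1]\,,\qquad L=[m][N][N-m+1]\,.
\end{equation}
Here $M$ and $L$ are polynomials in $\tau$ of degrees $2N-1$ and $2N-2$.
A rational function $Y(\tau)$ satisfying (\ref{Y}) identically would have
no finite poles. Then $Y$ and $M-Y$ would be nonzero polynomials, one of
them of degree at least $2N-1>\deg L$, which is impossible. So, for each
$m$ and $\kappa$, the substitution $Y=[N]\sigma_\kappa$ turns (\ref{Y})
into a nontrivial algebraic equation for $q$ over~$\mathbb Q$. Let $Q_s$
consist of the roots of these finitely many equations. \qed\\[-0.5mm]

\rem In particular, the list (\ref{J})--(\ref{IK}) is complete for all
spins when $q$ is transcendental. We do not know whether $Q_s$ can be taken
empty for every $s\geq2$. Statements (A)--(C) involve no exceptional
generic values of~$q$.

\end{document}
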